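\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\dot{\mathrm{H}}^{1}_{0}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{On the second-order regularity of the Stokes system\\ on arbitrary open sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

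\begin{document}
\maketitle

\begin{abstract}
We characterize the open subsets of $\R^n$ on which the no-slip Stokes system satisfies the homogeneous estimate $\norm{\nabla^2u}_p+\norm{\nabla\pi}_p\lesssim\norm{f}_p$. The sets may be unbounded, and their boundary need not have any regularity. For $p>n/2$, with $p\geqslant4/3$ in the plane, the estimate holds if and only if the velocity obeys the Rellich inequality $\norm{\alpha u/\delta^2}_p\lesssim\norm{f}_p$. Here $\delta$ is the distance to the boundary, and $\alpha$ measures how far $\delta$ is from the distance to a hyperplane. This covers $\mathrm{H}^2$-regularity in dimensions two and three.

Sufficiency comes from an estimate which holds on every open set, with a constant depending only on $n$ and $p$. Necessity comes from a rigidity statement: second-order regularity rules out cracks at every scale.

As applications, we obtain a comparison principle for second derivatives, a criterion for all $1<p<\infty$ on Lipschitz domains, and a purely geometric criterion, without smallness condition, on $\CC^{1,\gamma}$-domains.
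\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and main results}

On the half-space, elliptic Dirichlet problems gain two derivatives, and their estimates contain no lower order term. Homogeneous Sobolev spaces are designed to express this. After the works \cite{BCD11,DHMT21}, Gaudin developed them on $\R^n_+$, where he used them to solve the Dirichlet and Neumann problems \cite{Gau24}, and then on special Lipschitz domains \cite{Gau23}. The intended applications are viscous flows in rough domains, and for these one has to know on which domains the half-space estimate survives. We consider the Stokes system
\begin{equation}\tag{$\mathcal S$}\label{S}
-\Delta u+\nabla\pi=f,\qquad \Div u=0\qquad\text{in }\Omega,
\end{equation}
with $u=0$ on $\partial\Omega$. The question is to find the open sets $\Omega$ for which the variational solution satisfies
\begin{equation}\tag{$\mathcal R_p$}\label{R}
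\norm{\nabla^2u}_{\LL^p(\Omega)}+\norm{\nabla\pi}_{\LL^p(\Omega)}\leqslant C\norm{f}_{\LL^p(\Omega)}\qquad\text{for all }f\in\CC_c^\infty(\Omega).
\end{equation}

The known answers are of several kinds. The estimate holds on bounded $\CC^2$-domains \cite{Cat61}. On polygons and polyhedra it is governed by singular exponents, and it holds for $p=2$ in the convex case \cite{KO76,Dau89}. It also holds when the boundary charts are Sobolev multipliers of small norm. This is due to Breit \cite{Bre24}, and it was extended to the resolvent and evolution problems by Breit and Gaudin, who discuss the question of minimal assumptions in \cite[Section~1.3]{BG25}. These results have older counterparts for the Laplacian \cite{Kad64,Ado92,MS09,CM17}, for which even $\CC^1$-domains can be too rough \cite{JK95}. Resolvent estimates for the Stokes operator are available on general Lipschitz domains, see \cite{She26} and the references there, but they do not control $\nabla^2u$ and $\nabla\pi$ separately.

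Neither convexity nor the multiplier condition is necessary, since neither contains the other. We give a necessary and sufficient condition, valid for arbitrary open sets. Call an affine function $\ell$ \emph{normalized} if $|\nabla\ell|=1$. With $\delta:=\dist(\cdot,\partial\Omega)$, we set
\begin{equation}\label{alpha}
\alpha(x):=\frac1{\delta(x)}\ \inf_{\ell\text{ normalized}}\ \sup_{B(x,\delta(x)/2)}|\delta-\ell|,\qquad x\in\Omega.
\end{equation}
One always has $0\leqslant\alpha\leqslant1$. On a half-space $\alpha=0$, on a bounded $\CC^{1,1}$-domain $\alpha\lesssim\delta$, and on a polygon $\alpha/\delta^2$ is at most a multiple of the inverse square of the distance to the vertices. Removable parts of the boundary are always discarded, see \eqref{NP} below.

\begin{theorem}\label{main}
Let $\Omega\subsetneq\R^n$ be an open set, and let $p\in(n/2,\infty)$ with $p\geqslant4/3$. Then \eqref{R} holds if and only if
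\begin{equation}\tag{$\mathcal H_p$}\label{H}
\Big\lVert\frac{\alpha\,u}{\delta^2}\Big\rVert_{\LL^p(\Omega)}\leqslant C'\norm{f}_{\LL^p(\Omega)}\qquad\text{for all }f\in\CC_c^\infty(\Omega).
\end{equation}
Each of the best constants $C$, $C'$ is bounded in terms of the other one, $n$ and $p$ only.
\end{theorem}

The condition \eqref{H} involves neither a derivative of $u$ nor the pressure, and its weight does not depend on $p$. The proof has two parts.
\begin{itemize}
\item \textbf{An estimate valid on every open set:} Theorem~\ref{upper}. For all $p\in(1,\infty)$,
\begin{equation}\label{universal}
\norm{\nabla^2u}_{\LL^p(\Omega)}+\norm{\nabla\pi}_{\LL^p(\Omega)}\lesssim_{n,p}\norm{f}_{\LL^p(\Omega)}+\norm{\alpha u/\delta^2}_{\LL^p(\Omega)}.
\end{equation}
The left-hand side is not assumed to be finite. On a general open set there are no charts and no bounded right inverse of the divergence, so the argument takes place at a positive distance from the boundary.
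\item \textbf{The absence of cracks:} Proposition~\ref{nocrack}. For a non-negative function $v$ vanishing on $\partial\Omega$, the quantity $\alpha v/\delta^2$ is controlled by $\nabla^2v$. This is false for functions which change sign, as $v=x_n$ shows when $\partial\Omega$ is a proper subset of $\{x_n=0\}$. The Stokes system has no positivity to offer. We show instead that \eqref{R} forbids such configurations, uniformly in the scale.
\end{itemize}
We then draw several consequences.
\begin{itemize}
\item \textbf{A comparison principle:} Corollary~\ref{comparison}. For $p>n/2$, a Stokes flow with $f\in\LL^p$ has its second derivatives in $\LL^p$ as soon as it is dominated by a function of $\Ho(\Omega)$ with this property.
\item \textbf{All exponents on Lipschitz domains:} Theorem~\ref{lipschitz}. With $\LL^1$-flatness numbers in place of $\alpha$, the two sides of \eqref{universal} are equivalent.
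\item \textbf{A condition on the boundary alone:} Corollary~\ref{holder}. On $\CC^{1,\gamma}$-domains, \eqref{R} is equivalent to a trace inequality, with no smallness requirement.
\item \textbf{Global-in-time maximal regularity:} Corollary~\ref{evolution}.
\end{itemize}

Several tools are borrowed. Studying the quotient of a solution by the distance goes back to Krylov \cite{Kry83}, see also \cite{DSS15}. The operator $\T$ of Section~\ref{sec:upper} is a Marcinkiewicz integral \cite[Chapter~I]{Ste70}. The identity \eqref{rellich} is a Rellich identity. The flatness numbers of Section~\ref{sec:appl} come from \cite{Jon90,DS91}, and were linked to the Sobolev regularity of singular integrals in \cite{CT12}.

\subsection{Notation, definitions and standard facts}

The dimension is $n\geqslant2$, and all functions are real valued. We use the same notation for spaces of scalar and of vector fields, and write $\norm{\cdot}_p$ for the norm of $\LL^p(\Omega)$. Subscripts of $\lesssim$ and $\sim$ indicate the dependence of the constants. The Hardy--Littlewood maximal operator is $\M$, and $\M_qh:=(\M|h|^q)^{1/q}$. Second derivatives are taken in $\Omega$, and then extended by zero.

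\subsubsection*{Variational solutions.}
Throughout, $\Omega\subsetneq\R^n$ is open and non-empty, and
\begin{equation}\label{NP}
B\setminus\Omega\text{ has positive $\mathrm H^1$-capacity for every ball $B$ centered on }\partial\Omega.
\end{equation}
This is a normalization. The boundary points at which it fails form a polar set, and adding them to $\Omega$ gives an open set with the same energy space and the same variational solutions.

The completion $\Ho(\Omega)$ of $\CC^\infty_c(\Omega)$ for $\norm{\nabla\cdot}_2$ embeds in $\mathrm H^1_{\rm loc}(\R^n)$. Its elements vanish quasi-everywhere outside $\Omega$. We refer to \cite{Maz11} for these notions. Let $\mathcal V:=\{u\in\Ho(\Omega):\Div u=0\}$. The \emph{variational solution} is the unique $u\in\mathcal V$ such that $\int\nabla u:\nabla\varphi=\int f\cdot\varphi$ for all $\varphi\in\mathcal V$. By de Rham's theorem, it solves \eqref{S} in the sense of distributions.

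\subsubsection*{Whitney cubes.}
Let $\mathcal W$ be the family of maximal closed dyadic cubes $W\subset\Omega$ with $100\diam W\leqslant\dist(W,\partial\Omega)$, and let $x_W$ be the center of $W$. Then $\delta\sim\diam W$ on $W$, and the sizes of two touching cubes differ by a factor at most $4$. We fix a usual partition of unity $(\varphi_W)$, with $\varphi_W$ supported in $\frac{11}{10}W$.

For $K\geqslant1$, let $\mathcal N_K(W)$ be the set of cubes which can be reached from $W$ in at most $K$ steps through touching cubes. Let $U_K(W)$ be the interior of their union. This is a connected neighbourhood of $W$. For fixed $K$ there are finitely many configurations up to similarity, so Poincar\'e's inequality holds on $U_K(W)$ with a uniform constant.

\subsubsection*{Classical estimates.}
\begin{enumerate}[label=(F\arabic*)]
\item If $U$ is bounded and $f\in\LL^p(U)$, $1<p<\infty$, the Stokes volume potential $w_0$ of $\one_Uf$ solves \eqref{S} in $U$, and $\norm{w_0}_{\WW^{2,p}(U)}\lesssim_{U,p}\norm{f}_{\LL^p(U)}$. Solutions with $f=0$ are biharmonic. Hence they are analytic, and their derivatives are locally controlled by their $\LL^1$-norm. See \cite[Chapter~IV]{Gal11}.
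\item The Poisson kernel of the Stokes system on $\R^n_+$ is a constant multiple of $y_n|y|^{-n-2}\,y\otimes y$, see \cite[Section~IV.3]{Gal11}.
\item Let $z$ solve the Stokes system with $f=0$ in a half-ball $B_R^+$. If $z$ is smooth up to the flat part of the boundary and vanishes there, then, see \cite{GM82,Kan04},
\[
\sup_{B^+_{R/2}}\big(|\nabla z|+R|\nabla^2z|\big)\lesssim_nR^{-n-1}\norm{z}_{\LL^1(B_R^+)}.
\]
\item If $q>n/2$ and $B$ is a ball of radius comparable to $1$, then for $v\in\WW^{2,q}(B)$ there is an affine function $A$ with $\norm{v-A}_{\CC^{\theta}(\overline B)}\lesssim\norm{\nabla^2v}_{\LL^q(B)}$, where $\theta=\theta(n,q)>0$.
\end{enumerate}

\section{An estimate on the half-space}

The following lemma replaces boundary regularity. It contains no boundary condition, and the equation is only assumed away from $\{y_n=0\}$. We set
\[
\Pi_{L,\tau}:=\{|y|<L,\ y_n>\tau\},\qquad\Sigma:=\{|y|\leqslant2,\ y_n\geqslant\tfrac12\},\qquad\mu(y):=\frac{y_n}{(1+|y|)^{n+1}}.
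\]

\begin{lemma}\label{half}
For every $\varepsilon>0$ there is $L\geqslant8$ such that the following holds for all small enough $\tau>0$. If $w$ solves the Stokes system with $f=0$ in $\Pi_{L,\tau}$, then
\[
\sup_\Sigma|\nabla(w/y_n)|\leqslant\varepsilon\int_{\Pi_{L,\tau}}\mu\,|\nabla(w/y_n)|.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} One pair of scales. Let $R\geqslant8$ and $0<t\leqslant1/R$ be such that the closure of the cylinder $P:=\{|y'|<R,\ t<y_n<2R\}$ lies in $\Pi_{L,\tau}$. Set $g:=w/y_n$, and let $c$ be its mean on $P\cap\{y_n>R\}$. Integration along vertical lines and Poincar\'e's inequality on this upper part give, for $t\leqslant s<2R$,
\[
\int_{|y'|<R}|g(y',s)-c|\dd y'\lesssim\int_{P\cap\{y_n>\min(s,R)\}}|\nabla g|.
\]
Hence $z:=w-y_nc=y_n(g-c)$ and $b:=z(\cdot,t)\one_{\{|y'|<R\}}$ satisfy
\begin{equation}\label{slices}
\norm{z}_{\LL^1(P)}\lesssim R\int_Py_n|\nabla g|,\qquad\norm{b}_{\LL^1}\lesssim t\int_P|\nabla g|.
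\end{equation}

Let $z_1$ be the Stokes--Poisson integral of $b$ in $\{y_n>t\}$. By (F2), $|z_1|+|\nabla z_1|\lesssim\norm{b}_{\LL^1}$ on $\Sigma$, and $\norm{z_1}_{\LL^1(P)}\lesssim R\norm{b}_{\LL^1}$.

The field $z_2:=z-z_1$ vanishes on the bottom of $P$, and $\Delta z_2$ is a gradient. Its divergence is a constant $d$, and testing against a bump function shows that $|d|\lesssim R^{-n-1}\norm{z_2}_{\LL^1(P)}$. We apply (F3) to $z_2-d(y_n-t)e_n$. This gives
\[
|\nabla z_2|+R|\nabla^2z_2|\lesssim R^{-n-1}\norm{z_2}_{\LL^1(P)}
\]
on the upper half of $B(te_n,R/2)$, which contains $\Sigma$. We write
\[
\frac{z_2(y)}{y_n}=\Big(1-\frac t{y_n}\Big)\int_0^1\partial_nz_2\big(y',t+s(y_n-t)\big)\dd s.
\]
Since $t\leqslant1/R$, we get $|\nabla(z_2/y_n)|\lesssim R^{-n-2}\norm{z_2}_{\LL^1(P)}$ on $\Sigma$. As $\nabla g=\nabla(z/y_n)$, \eqref{slices} yields
\begin{equation}\label{onescale}
\sup_\Sigma|\nabla g|\lesssim_n\int_P\big(R^{-n-1}y_n+t\big)|\nabla g|.
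\end{equation}

\textbf{Step 2:} Averaging. Let $I,J\geqslant1$, $L=2^{J+5}$ and $\tau\leqslant2^{-I-J-3}$. We average \eqref{onescale} over $R=2^j$, $3\leqslant j<J+3$, and over $t=2^{-i}$, $J+3\leqslant i<I+J+3$. On $\Pi_{L,\tau}$,
\[
\sum_j2^{-j(n+1)}y_n\one_{\{|y|\leqslant3\cdot2^j\}}\lesssim\mu(y),\qquad\sum_i2^{-i}\one_{\{2^{-i}<y_n\}}\leqslant2y_n\lesssim L^{n+1}\mu(y).
\]
We obtain the claim with the constant $C_n(J^{-1}+L^{n+1}I^{-1})$. It remains to choose $J$, and then $I$.
\end{proof}

\section{The estimate on an arbitrary open set}\label{sec:upper}

\subsection{Regularized distances}

A \emph{regularized distance} with constant $\Lambda$ is a function $\rho\in\CC^\infty(\Omega)$ such that
\[
\delta/2\leqslant\rho\leqslant2\delta,\qquad|\nabla\rho|+\delta|\nabla^2\rho|\leqslant\Lambda.
\]
Its \emph{defect} is the function $a:=\sum_Wa_W\one_W$, where
\[
a_W:=\sup_W\Big(\delta|\nabla^2\rho|+\big||\nabla\rho|-1\big|\Big).
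\]

\begin{lemma}\label{regdist}
There is a regularized distance with $\Lambda=\Lambda(n)$ and $a\lesssim_n\alpha$.
\end{lemma}

\begin{proof}
Let $\ell_W$ be a normalized affine function which minimizes $\sup_{2W}|\delta-\ell|$. The minimum is at most $2\diam W$. Hence $\rho:=\sum_W\varphi_W\ell_W$ lies between $\delta/2$ and $2\delta$.

Let $x\in W$, and let $W'$ touch $W$. Then $2W'\subset B(x,\delta(x)/2)$, so $|\delta-\ell_{W'}|\leqslant\alpha(x)\delta(x)$ on $2W'$. Thus the affine function $\ell_{W'}-\ell_W$ is at most $2\alpha(x)\delta(x)$ in modulus on $2W\cap2W'$, which contains a cube of size comparable to $\delta(x)$. Its gradient is therefore $O(\alpha(x))$. We conclude by differentiating, on $W$, the identity
\begin{equation}\label{gluing}
\rho-\ell_W=\sum_{W'}\varphi_{W'}(\ell_{W'}-\ell_W).\qedhere
\end{equation}
\end{proof}

Hardy's inequality may fail on $\Omega$, but only up to the defect.

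\begin{lemma}\label{hardy}
Let $1<r\leqslant2$, and let $v\in\Ho(\Omega)$ have bounded support. Then
\[
\norm{v/\delta}_r\lesssim_{n,r,\Lambda}\norm{\nabla v}_r+\norm{av/\delta}_r.
\]
\end{lemma}

\begin{proof}
Let $w\geqslant0$ be an $\mathrm H^1$-function with compact support in $\Omega$. Integrating $w^r\Div(\rho^{1-r}\nabla\rho)$ by parts gives
\[
(r-1)\int(w/\rho)^r|\nabla\rho|^2=\int(w/\rho)^{r-1}\big(w\Delta\rho+r\nabla w\cdot\nabla\rho\big).
\]
Since $|\nabla\rho|^2\geqslant1-2a$ and $|\Delta\rho|\lesssim a/\delta$, H\"older's inequality proves the claim for $w$. We apply it to $w=\min(|v|,|v_k|)$, where $v_k\in\CC^\infty_c(\Omega)$ have supports in a fixed ball and tend to $v$ in $\mathrm H^1$. Fatou's lemma concludes the proof.
\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{upper}
Let $p\in(1,\infty)$, and let $\rho$ be a regularized distance with constant $\Lambda$ and defect $a$. If $u\in\Ho(\Omega)$ solves \eqref{S} with $f\in\LL^p(\Omega)$, then
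\[
\norm{\nabla^2u}_p+\norm{\nabla\pi}_p\lesssim_{n,p,\Lambda}\norm{f}_p+\norm{au/\delta^2}_p.
\]
In particular, by Lemma~\ref{regdist}, the estimate \eqref{universal} holds.
\end{theorem}

\begin{proof}
All constants may depend on $n$, $p$ and $\Lambda$. We can assume that $h:=|f|+a|u|/\delta^2$ belongs to $\LL^p(\Omega)$. We set $g:=u/\rho$ and, for $K\geqslant1$,
\[
e:=\sum_W\one_W\fint_W|\nabla g|,\qquad H_K:=\sum_W\one_W\Big(\fint_{U_K(W)}h^p\Big)^{1/p}.
\]
By bounded overlap, $\norm{H_K}_p\lesssim_K\norm{h}_p$. We also introduce the positive operator
\[
\T\phi(x):=\int_\Omega\frac{\delta(y)\,\phi(y)}{(\delta(x)+|x-y|)^{n+1}}\dd y.
\]
Since $\delta(x)+|x-y|\sim\delta(y)+|x-y|$, both $\T^*\phi$ and $\delta\,\T(\phi/\delta)$ are bounded by $C_n\M\phi$. Hence $\T$ is bounded on $\LL^p(\Omega)$ and on $\delta^{-1}\LL^2(\Omega)$, with norms independent of $\Omega$.

In Steps 1 to 3 we prove that for every $\varepsilon>0$ there are $K$ and $C_\varepsilon$ such that
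\begin{equation}\label{key}
e\leqslant C\varepsilon\,\T e+C_\varepsilon H_K\qquad\text{a.e. in }\Omega,
\end{equation}
with $C$ independent of $\varepsilon$.

\textbf{Step 1:} Local estimates. Fix $W\in\mathcal W$. After a dilation and a rigid motion, which we also apply to the cubes, we have $x_W=e_n$, $\rho(x_W)=1$ and $\nabla\rho(x_W)=|\nabla\rho(x_W)|e_n$. Then $W\subset\Sigma$. For $K\geqslant1$ we write
\[
U:=U_K(W),\qquad E:=\int_U|\nabla g|,\qquad \bar a:=\max_{W'\in\mathcal N_K(W)}a_{W'},
\]
and we let $H$ be the value of $H_K$ inside $W$. Let $W^*$ be a cube at which the maximum is attained. Notice that $E\lesssim_K\T e$ on $W$.

Integrating $\nabla^2\rho$ along chains of cubes gives
\begin{equation}\label{l1}
|\rho-y_n|+|\nabla\rho-e_n|\lesssim_K\bar a\qquad\text{on }U.
\end{equation}
By the definition of $h$, and then by Poincar\'e's inequality,
\begin{equation}\label{l2}
\bar a\norm{u}_{\LL^1(W^*)}\lesssim_KH,\qquad\bar a\norm{g}_{\WW^{1,1}(U)}\lesssim_KH+\bar aE.
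\end{equation}
By (F1), $u=w+w_0$ on $U$, where $w$ solves the Stokes system with $f=0$ and
\begin{equation}\label{l3}
\norm{w_0}_{\WW^{2,p}(U)}\lesssim_KH.
\end{equation}
If $c$ is the mean of $g$ on $U$, then $w-y_nc=\rho(g-c)+(\rho-y_n)c-w_0$. Since $\bar a\lesssim1$, it follows that
\begin{equation}\label{l4}
\inf_{A\text{ affine}}\norm{w-A}_{\LL^1(U)}\lesssim_KE+H.
\end{equation}

We now fix the parameters. Let $\Pi=\Pi_{L,\tau}$ be given by Lemma~\ref{half}, with $\tau$ also as small as Step~4 requires. The number of Whitney cubes which meet
\[
S:=\{y\in\Pi\cap\Omega:\delta(y)\geqslant\tau/4\}
\]
is at most some $K_0=K_0(n,L,\tau)$. We take $K:=K_0+1$. A threshold $\eta>0$, depending on all these parameters, is chosen in the next step.

\textbf{Step 2:} The case $\bar a\leqslant\eta$. For $\eta$ small, \eqref{l1} gives $|\rho-y_n|\leqslant\tau/2$ on $U$, so that $\Pi\cap U\subset S$.

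We claim that $\Pi\subset U$. Let $Z$ be the union of the cubes which can be joined to $W$ by a chain of touching cubes, all of which meet $S$. These cubes belong to $\mathcal N_{K_0}(W)$, so $Z$ is a compact subset of $U$. If $y\in\Pi\cap Z$, then $y\in S$. Every cube containing $y$ is then part of $Z$, and $y$ is interior to $Z$. Thus $\Pi\cap Z$ is open and closed in the convex set $\Pi$. It contains $e_n$, and the claim follows.

On $\Pi$ we therefore have $\delta\sim y_n$, with absolute constants. Hence $\int_\Pi\mu|\nabla g|\lesssim\T e$ on $W$, with a constant independent of $\varepsilon$. Moreover, $w/y_n-g=((\rho-y_n)g-w_0)/y_n$, so \eqref{l1}--\eqref{l3} give
\[
\norm{\nabla(w/y_n)-\nabla g}_{\LL^1(\Pi)}\lesssim_{K,\tau}H+\eta E.
\]
Lemma~\ref{half} now yields $e\lesssim\varepsilon\T e+C_{K,\tau}(H+\eta E)$ inside $W$. For $\eta$ small enough, this is \eqref{key}.

\textbf{Step 3:} The case $\bar a>\eta$. For every $\theta>0$ there is $C_{\theta,K}$ such that, for all $w$ biharmonic in $U$ and all affine $A$,
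\begin{equation}\label{ucp}
\norm{w}_{\WW^{1,1}(W)}\leqslant\theta\norm{w-A}_{\LL^1(U)}+C_{\theta,K}\norm{w}_{\LL^1(W^*)}.
\end{equation}
It is enough to check this for a fixed configuration $(U,W,W^*)$. If it failed, there would be $w_j$ and $A_j$ with $\norm{w_j}_{\WW^{1,1}(W)}=1$, $\norm{w_j-A_j}_{\LL^1(U)}\leqslant1/\theta$ and $\norm{w_j}_{\LL^1(W^*)}\to0$. The $A_j$ are then bounded, so the $w_j$ are bounded in $\LL^1(U)$. A subsequence converges in $\CC^1_{\rm loc}(U)$ to a biharmonic function which vanishes inside $W^*$. By analyticity it vanishes on $U$, which is absurd.

From \eqref{ucp} and \eqref{l2}--\eqref{l4} we get, inside $W$,
\[
e\lesssim\norm{u}_{\WW^{1,1}(W)}\lesssim_K\theta E+\big(1+\theta+C_{\theta,K}\eta^{-1}\big)H.
\]
For $\theta$ small enough, this is again \eqref{key}.

\textbf{Step 4:} A rough bound. To iterate \eqref{key}, we need to know that
\begin{equation}\label{rough}
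e\in\delta^{-1}\LL^2(\Omega)+\LL^p(\Omega).
\end{equation}
Fix $1<r<\min(p,2)$. Since $e\lesssim\norm{u}_{\WW^{1,1}(W)}$ inside $W$, it suffices to show, with the normalization of Step~1, that
\begin{equation}\label{rough2}
\norm{u}_{\LL^1(W)}\lesssim_\varepsilon\M_r(\nabla u)+\M_rh+H\qquad\text{on }W.
\end{equation}
Indeed, scaling back gives $e\lesssim_\varepsilon\delta^{-1}\M_r(\nabla u)+\M_rh+H_K$.

If $\bar a>\eta$, then \eqref{rough2} follows from \eqref{l2} and Poincar\'e's inequality on $U$.

If $\bar a\leqslant\eta$, let $B:=B(0,3)$, let $\bar u$ be the mean of $u$ on $B$, and set $N:=\norm{\nabla u}_{\LL^r(B)}+\norm{h}_{\LL^r(B)}$. Then $\norm{u-\bar u}_{\LL^r(B)}\lesssim N$. We apply Lemma~\ref{hardy} to $\chi u$, where $\chi\in\CC^\infty_c(B)$ equals $1$ on $B(0,2)$. The layer $D:=\{|y'|<1,\ \tau<y_n<2\tau\}$ lies in $\Pi$, so $\delta\sim\tau$ on it. Therefore
\[
\tau^{\frac1r-1}|\bar u|\lesssim\norm{u/\delta}_{\LL^r(D)}+\tau^{-1}N\lesssim|\bar u|+\tau^{-1}N.
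\]
If $\tau$ is small in terms of $n$, $r$ and $\Lambda$, we obtain $|\bar u|\lesssim N/\tau$, and \eqref{rough2} follows.

\textbf{Step 5:} Conclusion. Choose $\varepsilon$ so that $C\varepsilon\T$ has norm at most $1/2$ on both $\LL^p(\Omega)$ and $\delta^{-1}\LL^2(\Omega)$. Iterating \eqref{key}, we find
\[
e\leqslant(C\varepsilon\T)^Je+C_\varepsilon\sum_{j<J}(C\varepsilon\T)^jH_K.
\]
By \eqref{rough}, the first term tends to $0$ in $\LL^1_{\rm loc}(\Omega)$. Hence $\norm{e}_p\lesssim\norm{h}_p$.

Finally we use \eqref{l3} and \eqref{l4} with $K=1$, together with the interior estimates for $w-A$. They give
\[
\Big(\fint_W|\nabla^2u|^p\Big)^{1/p}\lesssim\T e+H_1\qquad\text{inside }W.
\]
Summing over $W$ yields $\norm{\nabla^2u}_p\lesssim\norm{h}_p$. The pressure is estimated through $\nabla\pi=f+\Delta u$.
\end{proof}

\section{Necessity of the Rellich inequality}

\subsection{Inscribed balls and a comparison principle}

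For $q>n/2$, let $\mathcal X^q(\Omega)$ be the space of scalar functions $v$, continuous on $\overline\Omega$ and zero on $\partial\Omega$, such that $\nabla^2v\in\LL^q(\Omega\cap B)$ for every ball $B$. By Lemma~\ref{continuity}, it contains every $v\in\Ho(\Omega)$ with $\nabla^2v\in\LL^p(\Omega)$ for some finite $p\geqslant q$.

\begin{lemma}\label{balls}
Let $v\in\mathcal X^q(\Omega)$, and let $x\in\Omega$ satisfy $\delta(x)=1$ and $v(x)\geqslant0$. Set $m:=\norm{\nabla^2v}_{\LL^q(\Omega\cap B(x,2))}$ and $B_y:=B(y,\delta(y))$. There is an affine function $A$ such that
\begin{equation}\label{approx}
|v-A|\lesssim_{n,q}m\quad\text{on }\overline{B_y},\qquad\text{for all }y\in B(x,1/2).
\end{equation}
Moreover, if $\omega$ is the supremum of the negative part of $A$ on the union of these balls, then
\begin{equation}\label{overshoot}
\alpha(x)v(x)\lesssim_{n,q}m+\omega.
\end{equation}
\end{lemma}

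\begin{proof}
We apply (F4) on each $B_y$. Since $B(y,1/2)\subset B_x\cap B_y$, the affine function obtained for $B_x$ works for all of them.

Let $\lambda:=|\nabla A|$. The minimum of $A$ on $\overline{B_y}$ is $A(y)-\lambda\delta(y)$. It is at least $-\omega$. It is at most $Cm$, because $\overline{B_y}$ contains a point of $\partial\Omega$. Thus $|A-\lambda\delta|\leqslant Cm+\omega$ on $B(x,1/2)$, which gives $\lambda\alpha(x)\leqslant Cm+\omega$. On the other hand, $v(x)\leqslant A(x)+Cm\leqslant\lambda+2Cm$. Since $\alpha\leqslant1$, we obtain \eqref{overshoot}.
\end{proof}

\begin{corollary}\label{comparison}
Let $p\in(n/2,\infty)$, and let $u\in\Ho(\Omega)$ solve \eqref{S} with $f\in\LL^p(\Omega)$. If $|u|\leqslant v$ for some scalar function $v\in\Ho(\Omega)$ with $\nabla^2v\in\LL^p(\Omega)$, then
\[
\norm{\nabla^2u}_p+\norm{\nabla\pi}_p\lesssim_{n,p}\norm{f}_p+\norm{\nabla^2v}_p.
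\]
\end{corollary}

\begin{proof}
Fix $q\in(n/2,p)$. Since $v\geqslant0$, \eqref{approx} gives $\omega\lesssim m$. After scaling, \eqref{overshoot} becomes $\alpha v/\delta^2\lesssim\M_q(\nabla^2v)$. We conclude by \eqref{universal}.
\end{proof}

\subsection{Regular sets have no cracks}

When $v$ changes sign, the term $\omega$ is controlled by the next result.

\begin{proposition}\label{nocrack}
Let $n/2<q<p<\infty$ with $p\geqslant4/3$, and assume that $\Omega$ satisfies \eqref{R} with constant $C_0$. There is $R=R(n,p,q,C_0)$ with the following property. If $v\in\mathcal X^q(\Omega)$ vanishes at a point $x\in\Omega$, then
\[
\sup_{B(x,\delta(x))}|v|\leqslant R\,\delta(x)^{2-\frac nq}\norm{\nabla^2v}_{\LL^q(\Omega\cap B(x,R\delta(x)))}.
\]
\end{proposition}

\begin{proof}
Both the assumption and the conclusion are invariant under similarities. If the claim fails, there are open sets $\Omega_k\ni0$ satisfying \eqref{R} with constant $C_0$, and $v_k\in\mathcal X^q(\Omega_k)$, such that
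\[
\dist(0,\partial\Omega_k)=1,\qquad v_k(0)=0,\qquad\sup_{B(0,1)}|v_k|=1,\qquad\norm{\nabla^2v_k}_{\LL^q(\Omega_k\cap B(0,k))}\leqslant1/k.
\]
Along a subsequence, $\delta_k:=\dist(\cdot,\R^n\setminus\Omega_k)$ converges locally uniformly to the distance $\delta_\infty$ to a non-empty closed set. Let $O$ be the component of $\{\delta_\infty>0\}$ containing $0$. Each compact subset of $O$ lies in $\Omega_k$ for large $k$.

\textbf{Step 1:} Boundary values pass to the limit. Call $z\in\partial O$ a \emph{contact point} if $|z-y|=\delta_\infty(y)$ for some $y\in O$. Contact points are dense in $\partial O$. Suppose that $w_k\in\mathcal X^q(\Omega_k)$ converge locally uniformly in $O$ to $w$, and that $\norm{\nabla^2w_k}_{\LL^q(\Omega_k\cap B)}$ is bounded for each ball $B$. We claim that $w$ tends to $0$ at $z$ along the segment $[y,z)$.

Let $\bar y:=(y+z)/2$. Then $z$ is the only zero of $\delta_\infty$ nearest to $\bar y$, so the points $z_k\in\partial\Omega_k$ nearest to $\bar y$ converge to $z$. By (F4), the $w_k$ are uniformly H\"older continuous on the closed balls $\overline B(\bar y,\delta_k(\bar y))$. Since $w_k(z_k)=0$, the claim follows.

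\textbf{Step 2:} The limit is the complement of a crack. By (F4), a subsequence of $(v_k)$ converges to an affine function $A$, uniformly on $B(0,1)$ and locally uniformly in $O$. We have $A(0)=0$ and $A\neq0$. By Step~1, $A$ vanishes on $\partial O$. After a rotation, $\partial O\subset\{y_n=0\}$. Each of the half-spaces $\R^n_\pm$ meets $O$ and misses $\partial O$, so it is contained in $O$. Hence
\[
O=\R^n\setminus\Gamma,\qquad\Gamma\subset\{y_n=0\}\text{ closed},\qquad\Gamma\neq\emptyset,\qquad0\notin\Gamma.
\]
Every point of $\Gamma$ is a contact point.

\textbf{Step 3:} A limit solution operator. Let $f\in\CC^\infty_c(\R^n_+)$ with $|f|\leqslant1$, and for large $k$ let $u_k$ be the variational solution on $\Omega_k$. In this step the constants may depend on the support of $f$. By \eqref{R}, $\nabla^2u_k$ is bounded in $\LL^p(\Omega_k)$. By Lemma~\ref{continuity}, $u_k$ vanishes at a point of the unit sphere. So (F4) gives $\sup_{B(0,1)}|u_k|\lesssim1+\norm{\nabla u_k}_2$. By Poincar\'e's inequality on a ball,
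\[
\norm{\nabla u_k}_2^2=\int f\cdot u_k\lesssim1+\norm{\nabla u_k}_2.
\]
Thus $(\nabla u_k)$ is bounded in $\LL^2(\R^n)$, and $(u_k)$ is bounded in $\mathrm H^1_{\rm loc}(\R^n)$.

By a diagonal argument, we may assume that $u_k\rightharpoonup Gf$ in $\mathrm H^1_{\rm loc}(\R^n)$ for every $f\in\CC^\infty_c(\R^n_+)$. The map $G$ is linear. The form $\mathfrak b(f,\tilde f):=\int Gf\cdot\tilde f$ is symmetric, and it is continuous for the uniform norm when the supports stay in a fixed compact subset of $\R^n_+$. The field $u=Gf$ has the following properties.
\begin{itemize}
\item It solves \eqref{S} in $O$, with $\nabla u\in\LL^2(\R^n)$ and $\nabla^2u,\nabla\pi\in\LL^p(O)$.
\item It is continuous on $\R^n$, by (F4) on half-balls and the equality of its two traces. By Step~1 it vanishes on $\Gamma$.
\item There are constants $c_\pm$ such that $\pi-c_\pm\in\LL^2(\R^n_\pm)$. This follows from $\nabla\pi=f+\Delta u$ and Ne\v cas' inequality on half-balls, whose constant does not depend on the radius.
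\item One has $\norm{u}_{\LL^2(B(0,r))}=O(r\log r)$ as $r\to\infty$. This follows from Sobolev's inequality for $u_k$ if $n\geqslant3$, and from Poincar\'e's inequality on dyadic balls if $n=2$.
\end{itemize}

\textbf{Step 4:} $G$ commutes with horizontal translations. Let $(u,\pi)$ and $(\tilde u,\tilde\pi)$ correspond to $f$ and $\tilde f$, and let $j<n$. In each half-space,
\begin{equation}\label{rellich}
f\cdot\partial_j\tilde u+\tilde f\cdot\partial_ju=\partial_j(\nabla u:\nabla\tilde u)-\Div Y,\qquad Y_i:=(\partial_iu-\pi e_i)\cdot\partial_j\tilde u+(\partial_i\tilde u-\tilde\pi e_i)\cdot\partial_ju.
\end{equation}
Our assumptions imply $p\geqslant2n/(n+1)$. On a half-ball, functions of $\WW^{1,p}$ therefore have traces in $\LL^2$, and the product of two of them belongs to $\WW^{1,1}$. So $Y$ has traces on both sides of $\{y_n=0\}$.

These traces agree outside $\Gamma$, where the solutions are smooth. The traces of $\partial_ju$ and $\partial_j\tilde u$ are tangential derivatives of functions in $\mathrm H^1_{\rm loc}(\R^{n-1})$ which vanish on $\Gamma$. Hence they vanish almost everywhere on $\Gamma$, and so do both traces of $Y$. Consequently \eqref{rellich} holds in the sense of distributions on $\R^n$.

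We test it with $\chi_r:=\chi(\cdot/r)$, where $\chi\in\CC^\infty_c(\R^n)$ equals $1$ near $0$, and we let $r\to\infty$. By the $\LL^2$-bounds of Step~3, all the terms on the right-hand side tend to zero, except possibly
\[
\sum_\pm c_\pm\int_{\R^n_\pm}\partial_j\tilde u\cdot\nabla\chi_r=-\sum_\pm c_\pm\int_{\R^n_\pm}\Div\phi_r,\qquad\phi_r:=\tilde u\,\partial_j\chi_r,
\]
and the symmetric term. The field $\phi_r$ is continuous, compactly supported, and vanishes on $\Gamma$. So it belongs to $\mathrm H^1_0(O)$, and we may test the equation for $u$ with it. For large $r$ it vanishes on the support of $f$, and we get
\[
\sum_\pm c_\pm\int_{\R^n_\pm}\Div\phi_r=\int\nabla u:\nabla\phi_r-\sum_\pm\int_{\R^n_\pm}(\pi-c_\pm)\Div\phi_r=O(\norm{\nabla\phi_r}_{\LL^2})=O\Big(\frac{\log r}r\Big).
\]
We have proved that $\mathfrak b(\partial_jf,\tilde f)+\mathfrak b(f,\partial_j\tilde f)=0$ for $j<n$. Thus $\mathfrak b$ is invariant under horizontal translations. In other words, $G[f(\cdot+\xi)]=(Gf)(\cdot+\xi)$ in $\R^n_+$ whenever $\xi_n=0$.

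\textbf{Step 5:} The contradiction. Take $f$ supported in a closed ball $D\subset\R^n_+$, with $\int f\neq0$. By Step~4, $u=Gf$ vanishes on all horizontal translates of $\Gamma$, hence on the whole hyperplane. Its restriction to $\R^n_-$ then belongs to $\Ho(\R^n_-)$, and testing the equation with it shows that $u=0$ in $\R^n_-$. Since $0\notin\Gamma$, the open set $O\setminus D$ is connected. By analyticity, $u$ vanishes and $\pi$ is constant on it. Integrating \eqref{S} over a neighbourhood of $D$ gives $\int f=0$, which is false.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem~\ref{main}]
That \eqref{H} implies \eqref{R} follows from \eqref{universal}. Conversely, assume \eqref{R} with constant $C_0$, and fix $q\in(n/2,p)$. We show that
\begin{equation}\label{pointwise}
\alpha|v|/\delta^2\lesssim_{n,p,q,C_0}\M_q(\nabla^2v)\qquad\text{for all }v\in\mathcal X^q(\Omega).
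\end{equation}
Applied to the components of $u$, this gives \eqref{H}.

We may assume that $\delta(x)=1$ and $v(x)\geqslant0$, and we use the notation of Lemma~\ref{balls}. It remains to bound $\omega$ by $\M_q(\nabla^2v)(x)$. We may suppose that $\omega>C_1m$, with $C_1=C_1(n,q)$ large.

Let $\lambda:=|\nabla A|$. Since $A(x)\geqslant-Cm$ and all the balls $B_y$ lie in $B(x,2)$, we have $\omega\leqslant2\lambda+Cm$. Hence $0<\omega\leqslant3\lambda$. Choose $y\in B(x,1/2)$ with $A(y)-\lambda\delta(y)\leqslant-\omega/2$, and set
\[
s:=\frac{\omega}{8\lambda}\leqslant\frac38,\qquad y_+:=x+\frac{\nabla A}{2\lambda},\qquad y_-:=y-(\delta(y)-s)\frac{\nabla A}\lambda.
\]
Then $A(y_+)\geqslant\omega/6-Cm$ and $A(y_-)\leqslant-3\omega/8$. By \eqref{approx}, $v(y_-)<0<v(y_+)$. So $v$ vanishes at some point $x'$ of $[y_+,y]\cup[y,y_-]$.

The ball $B(x',s)$ is contained in $B_x$ or in $B_y$. By \eqref{approx} again, the oscillation of $v$ on it is at least $2\lambda s-Cm\geqslant\omega/8$. Since $s\leqslant\delta(x')\leqslant3$, Proposition~\ref{nocrack} at the point $x'$ gives
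\[
\omega\lesssim\norm{\nabla^2v}_{\LL^q(\Omega\cap B(x,2+3R))}\lesssim\M_q(\nabla^2v)(x).\qedhere
\]
\end{proof}

\section{Applications: Lipschitz domains and the Stokes operator}\label{sec:appl}

\subsection{All exponents on Lipschitz domains}

Let $\Omega$ be a bounded Lipschitz domain, or a special one, that is, the epigraph of a Lipschitz function. The Lipschitz constant is arbitrary. With $\sigma$ the surface measure, we set
\[
\beta(x):=\delta(x)^{-n}\inf_{\ell\text{ normalized}}\int_{\partial\Omega\cap B(x,3\delta(x))}|\ell|\dd\sigma,\qquad x\in\Omega.
\]
This function is bounded.

\begin{theorem}\label{lipschitz}
Let $p\in(1,\infty)$. If $u\in\Ho(\Omega)$ solves \eqref{S} with $f\in\LL^p(\Omega)$, then
\[
\norm{\nabla^2u}_p+\norm{\nabla\pi}_p\sim_{p,\Omega}\norm{f}_p+\norm{\beta u/\delta^2}_p.
\]
In particular, \eqref{R} is equivalent to \eqref{H} with $\beta$ in place of $\alpha$.
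\end{theorem}

\begin{proof}
\textbf{Step 1:} We show that every $v\in\Ho(\Omega)$ with $\nabla^2v\in\LL^p(\Omega)$ satisfies
\begin{equation}\label{betalower}
\norm{\beta v/\delta^2}_p\lesssim\norm{\nabla^2v}_p.
\end{equation}
Take $v$ scalar, normalize $\delta(x)=1$, and set $m:=\M(\nabla^2v)(x)$. There is a domain $D$ of controlled Lipschitz character with $\Omega\cap B(x,3)\subset D\subset\Omega\cap B(x,C)$: a graph cylinder, or $\Omega$ itself. By Poincar\'e's inequality, some affine function $A$ satisfies $\norm{v-A}_{\WW^{1,1}(D)}\lesssim m$. The trace theorem gives $\int_{\partial\Omega\cap B(x,3)}|A|\dd\sigma\lesssim m$. Hence $\beta(x)|\nabla A|\lesssim m$ and $|A(x)|\lesssim|\nabla A|+m$. For almost every $x$, a telescoping sum over the balls $B(x,2^{-k})$ also gives $|v(x)-A(x)|\lesssim m$. So $\beta(x)|v(x)|\lesssim m$, and \eqref{betalower} follows.

\textbf{Step 2:} By Theorem~\ref{upper}, it remains to build a regularized distance with $a\lesssim\beta$. Define $b_W$ in the same way as $\beta(x_W)$, but with the ball $B(x_W,2\delta(x_W))$. Then $b_{W'}\lesssim\beta(x)$ whenever $x\in W$ and $W'$ touches $W$. Let $\eta_0>0$ be small. If $b_W\leqslant\eta_0$, let $\ell_W$ be a minimizer for $b_W$ with $\ell_W(x_W)\geqslant0$. Otherwise we keep the function $\ell_W$ of Lemma~\ref{regdist}. We set $\rho:=\sum_W\varphi_W\ell_W$.

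Assume that $b_W\leqslant\eta_0$ and $\delta(x_W)=1$, and let $z\in\partial\Omega$ be nearest to $x_W$. By the Ahlfors regularity of $\sigma$, we have $|\ell_W|\leqslant\theta:=C\eta_0^{1/n}$ on $\partial\Omega\cap B(x_W,7/4)$. Both $\Omega$ and its complement contain balls of radius $\gtrsim1$ inside $B(z,1/2)$. So one of the two components of $B(x_W,7/4)\cap\{|\ell_W|>\theta\}$ lies in $\Omega$, and the other one lies outside.

This has two consequences. First, $|\ell_W(x_W)-1|\leqslant\theta$, so $\delta/2\leqslant\ell_W\leqslant2\delta$ on $2W$, and $\rho$ is a regularized distance. Second, the orthogonal projection $y\mapsto y^*$ onto $\{\ell_W=0\}$ maps $\partial\Omega\cap B(z,1/2)$ onto a set containing a disc of radius $1/4$.

Now let $W'$ touch $W$, with $b_{W'}\leqslant\eta_0$. Since $|\ell_{W'}(y^*)|\leqslant|\ell_{W'}(y)|+|\ell_W(y)|$, the integral of $|\ell_{W'}|$ over this disc is $O(b_W+b_{W'})$. Both affine functions are normalized, so $\ell_{W'}=\pm\ell_W+O(b_W+b_{W'})$ on $B(x_W,2)$. The sign is $+$, as one sees at $x_W$. By \eqref{gluing}, $a_W\lesssim\beta(x)$ for those $x\in W$ at which $\beta(x)$ is small. For the other points the bound is trivial, since $a_W\lesssim1$.
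\end{proof}

When solutions are known to be Lipschitz continuous, they can be eliminated from the criterion.

\begin{corollary}\label{holder}
Let $\Omega$ be a bounded $\CC^{1,\gamma}$-domain, $\gamma\in(0,1)$, and let $p\in(1,\infty)$. Then \eqref{R} holds if and only if
\begin{equation}\label{trace}
\norm{\beta v/\delta}_p\lesssim\norm{v}_{\WW^{1,p}(\Omega)}\qquad\text{for all }v\in\WW^{1,p}(\Omega).
\end{equation}
For $p>n$, this simply means that $\beta/\delta\in\LL^p(\Omega)$.
\end{corollary}

\begin{proof}
\textbf{Step 1:} Assume \eqref{trace}. On such a domain the Green tensor satisfies $|\nabla_x\mathcal G(x,y)|\lesssim|x-y|^{1-n}$, see \cite{CD19} for $n\geqslant3$ and \cite{CK18} for $n=2$. It vanishes for $x\in\partial\Omega$, so $|\mathcal G(x,y)|\lesssim\delta(x)|x-y|^{1-n}$. Thus $|u|\lesssim\delta v$, where $v:=|\cdot|^{1-n}*|f|$ satisfies $\norm{v}_{\WW^{1,p}(\Omega)}\lesssim\norm{f}_p$. Theorem~\ref{lipschitz} gives \eqref{R}.

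\textbf{Step 2:} For each $z\in\partial\Omega$ there is a solution $(u,\pi)\in\CC^1(\overline\Omega)\times\CC^0(\overline\Omega)$ of the Dirichlet problem, with bounded force, such that $\nabla u(z)\neq0$.

To see this, take $\varrho\in\CC^{1,\gamma}(\overline\Omega)\cap\CC^\infty(\Omega)$ with $\varrho\sim\delta$ and $|\nabla^k\varrho|\lesssim\delta^{1+\gamma-k}$ for $k=2,3$, see \cite{Lie85}. Let $J$ be an antisymmetric matrix with $J\nabla\varrho(z)\neq0$. The field $u_0:=\varrho J\nabla\varrho$ is solenoidal, belongs to $\CC^{1,\gamma}(\overline\Omega)$, vanishes on $\partial\Omega$, and satisfies $\nabla u_0(z)\neq0$. Approximate $\nabla u_0$ in $\CC^{\gamma/2}(\overline\Omega)$ by smooth tensors $F_k$. By the Schauder estimates \cite{GM82}, the solutions with forces $-\Div F_k$ have continuous pressures and converge to $u_0$ in $\CC^1(\overline\Omega)$. For large $k$ they are as required.

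\textbf{Step 3:} Assume \eqref{R}. By density it extends to forces in $\LL^p\cap\LL^2$. Let $v\in\CC^\infty(\overline\Omega)$ and $\tilde v:=\sum_W\varphi_W\fint_Wv$. By Poincar\'e's inequality on neighbouring cubes,
\[
\norm{\tilde v}_{\WW^{1,s}(\Omega)}+\norm{\delta\nabla^2\tilde v}_s+\norm{(v-\tilde v)/\delta}_s\lesssim\norm{v}_{\WW^{1,s}(\Omega)},\qquad1<s\leqslant\infty.
\]
Let $(u,\pi)$ be a solution from Step~2, with force $f$. Then $|u|\lesssim\delta$, and
\[
-\Delta(\tilde vu)+\nabla(\tilde v\pi)=\tilde vf-2(\nabla\tilde v\cdot\nabla)u-u\Delta\tilde v+\pi\nabla\tilde v,\qquad\Div(\tilde vu)=u\cdot\nabla\tilde v.
\]
For $1<s<\infty$, the two right-hand sides are bounded by $C\norm{v}_{\WW^{1,s}}$, in $\LL^s$ and in $\WW^{1,s}_0$ respectively. We remove the divergence with Bogovski\u\i's operator, which maps functions of $\WW_0^{1,s}$ with mean zero into $\WW^{2,s}_0$, see \cite[Section~III.3]{Gal11}. Then \eqref{R} gives $\norm{\nabla^2(\tilde vu)}_p\lesssim\norm{v}_{\WW^{1,p}}$.

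By \eqref{betalower}, the same bound holds for $\norm{\beta\tilde vu/\delta^2}_p$. Since $u=0$ on $\partial\Omega$ and $\nabla u(z)\neq0$, we have $|u|\gtrsim\delta$ near $z$. Finitely many such neighbourhoods cover $\partial\Omega$, and $\beta/\delta$ is bounded outside them. Hence $\norm{\beta\tilde v/\delta}_p\lesssim\norm{v}_{\WW^{1,p}}$. As $\beta$ is bounded, \eqref{trace} follows for smooth $v$, and then by density.
\end{proof}

\subsection{The evolution problem}

Let $\Omega$ be a bounded open set, and let $\mathcal H$ be the closure of $\mathcal V$ in $\LL^2(\Omega)$. The Stokes operator $\mathbb A$ is the self-adjoint operator on $\mathcal H$ associated with the Dirichlet form on $\mathcal V$.

\begin{corollary}\label{evolution}
Let $n\in\{2,3\}$. The domain of $\mathbb A$ is contained in $\mathrm H^2(\Omega)$ if and only if $(\mathcal H_2)$ holds. In this case, for $r\in(1,\infty)$, the solution of $\partial_tu-\Delta u+\nabla\pi=f$ given by the semigroup of $\mathbb A$, with $u(0)=0$, satisfies
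\[
\norm{(\partial_tu,\nabla^2u,\nabla\pi)}_{\LL^r(\R_+,\LL^2(\Omega))}\lesssim\norm{f}_{\LL^r(\R_+,\LL^2(\Omega))}.
\]
The constant depends only on $r$ and on the constant in $(\mathcal H_2)$.
\end{corollary}

\begin{proof}
Let $\mathbb P$ be the orthogonal projection onto $\mathcal H$. The variational solution of \eqref{S} is $\mathbb A^{-1}\mathbb Pf$. By density and the closed graph theorem, the inclusion is therefore equivalent to $(\mathcal R_2)$, and Theorem~\ref{main} applies. De Simon's theorem \cite{dS64} bounds $\partial_tu$ and $\mathbb Au$ in $\LL^r(\R_+,\mathcal H)$. Then $(\mathcal R_2)$ bounds $\nabla^2u$, and the equation bounds $\nabla\pi$.
\end{proof}

\subsection{Further remarks}

\begin{itemize}
\item The condition \eqref{H} still refers to the size of the solutions. Some information of this kind has to enter, since already on a cone \eqref{R} depends on the singular exponents at the vertex. We have reduced it to a condition on the boundary alone only in Corollary~\ref{holder}. Inequalities such as \eqref{trace} are in turn characterized by capacities, see \cite{Maz11}.
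\item For $p\leqslant n/2$, the condition \eqref{H} remains sufficient on every open set, but we have a necessary and sufficient condition only on Lipschitz domains. Points are then negligible for $\WW^{2,p}$ while $\delta$ still sees them, so we expect that the weight has to involve capacities.
\item For general planar open sets, necessity is also left open when $1<p<4/3$. In this range the square root singularity at the tip of a crack belongs to $\WW^{2,p}$, and Step~4 in the proof of Proposition~\ref{nocrack} breaks down.
\end{itemize}

\appendix

\section{Continuity up to an arbitrary boundary}

\begin{lemma}\label{continuity}
Let $p\in(n/2,\infty)$, and let $v\in\Ho(\Omega)$ satisfy $\nabla^2v\in\LL^p(\Omega)$. Then $v$ has a representative which is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$.
\end{lemma}

\begin{proof}
We may take $v$ scalar. Test $\Delta v$ with $\varphi\min(v^\pm/\varepsilon,1)$, where $0\leqslant\varphi\in\CC^\infty_c(\R^n)$, and let $\varepsilon\to0$. This gives $-\Delta v^\pm\leqslant\one_\Omega|\Delta v|$ on $\R^n$. Since $p>n/2$, $v$ is locally bounded on $\R^n$.

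On almost every line parallel to an axis, $v$ is continuous and vanishes outside $\Omega$. Let $t$ be a point of $\Omega$ on such a line. Either its component in the line is contained in $[t-1,t+1]$, or it contains a unit interval with endpoint $t$. By Rolle's theorem or by the mean value theorem,
\[
|v'(t)|\leqslant2\sup_{[t-1,t+1]}|v|+\int_{t-1}^{t+1}\one_\Omega|v''|.
\]
Hence $\nabla v\in\LL^p_{\rm loc}(\R^n)$. Multiplying by a cut-off function, we may now assume that $v$ has bounded support.

On each component $I$ of a line as above, an integration by parts gives
\[
\int_I|v'|^{2p}=-(2p-1)\int_Iv\,|v'|^{2p-2}v'',\qquad\text{whence}\qquad\int_I|v'|^{2p}\lesssim\norm{v}_\infty^p\int_I|v''|^p.
\]
So $\nabla v\in\LL^{2p}(\R^n)$. Testing $\Delta v$ with $v\varphi$ shows that $\Delta(v^2)=2\one_\Omega v\Delta v+2|\nabla v|^2$ on $\R^n$, and this function belongs to $\LL^p$. Therefore $v^2\in\WW^{2,p}(\R^n)$ has a continuous representative. It vanishes quasi-everywhere outside $\Omega$, hence everywhere on $\partial\Omega$ by \eqref{NP}. Since $v$ is continuous in $\Omega$, the proof is complete.
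\end{proof}

\end{document}
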